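\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Red}{\mathit{Red}}
\newcommand{\Irr}{\mathit{Irr}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\br}{\mathit{br}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\EXP}{\textsc{ExpTime}}
\newcommand{\EEXP}{\textsc{2ExpTime}}

\title{Decidability and Complexity of Ground Reducibility\\ Modulo Shallow Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To check that a definition by rewriting is complete, one checks that certain
terms are ground reducible. This property is decidable for ordinary rewriting
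and undecidable for rewriting modulo associativity. Kapur asked in 1991 for
which equational theories it stays decidable (Problem~46 of the RTA list).
The difficulty lies in rules with repeated variables.

We prove that ground reducibility is decidable, for arbitrary rules, modulo
every finite shallow theory, that is, every theory whose axioms have variables
at depth at most one. This covers commutativity, idempotence, neutral and
absorbing elements, ground equations and all their combinations. The bound on
the depth is optimal. We also determine the complexity: the problem is
\EEXP-complete, and it is hard already for one commutative symbol, whereas
without equations it is \EXP-complete.
\end{abstract}

\section{Introduction}

Data types are seldom free. The children of a node may be unordered, a
constructor may have a neutral element, or two ways of building a value may be
identified. Some of these laws can be oriented into rewrite rules. Others, such
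as commutativity, cannot, and one has to rewrite modulo them. One still wants to
know that the definition of a function misses no case.

The property behind this question is \emph{ground reducibility}. A term is
ground reducible if all its ground instances can be rewritten. If
$f(x_1,\dots,x_k)$ is ground reducible for every defined symbol $f$, then ground
normal forms consist of constructors only. The same test is the basic step of
inductive proofs by consistency~\cite{JK}.

Without equations the situation is well understood. Ground reducibility is
decidable~\cite{Plaisted,KNZ} and \EXP-complete~\cite{CJ}. With an associative
symbol it is undecidable~\cite{KNRZ}, even if all other symbols are
constants~\cite{KR}, and it is also undecidable modulo associativity and
commutativity (see~\cite{RTA}). In the latter case decidability returns for
left-linear rules~\cite{JK}, and completeness checkers modulo axioms have been
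built on this restriction~\cite{HMO}. In 1991 Kapur asked for which theories the
problem is decidable, and what general restrictions make it
so~\cite[Problem~46]{RTA}. For unrestricted rules we know of no earlier decision
procedure even modulo commutativity.

In this paper we give a general restriction that concerns the axioms only.
Ground reducibility is decidable, in doubly exponential time, whenever the
variables of the axioms occur at depth at most one. The rules are arbitrary, and
the axioms may repeat variables, erase them, or have a variable as one side.
Since associativity has variables at depth two, the bound cannot be raised. We
also show that the running time is essentially optimal, already for a single
commutative symbol.

A related procedure is the completeness check of Walukiewicz-Chrz\k{a}szcz and
Chrz\k{a}szcz for the calculus of constructions with rewriting~\cite{WC}. It
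considers only canonical instances of a goal, splits variables only within the
contour of the left-hand sides, and requires that reducibility be preserved when
one passes to canonical forms. We take similar steps for
every shallow theory, with constructors computed from the axioms. One further
ingredient is needed, because in our setting a redex may also lie arbitrarily
far below the contour. We prove that a smallest irreducible instance is
assembled from a bounded stock of terms, and we compute that stock.

\section{Rewriting Modulo Equations}\label{sec:rewriting}

We first fix the problem and look at what goes wrong with the obvious ways of
solving it. Let $F$ be a finite signature with at least one constant, $E$ a
finite set of equations over $F$, and $=_E$ the equality they generate.
Right-hand sides of rules have no influence on reducibility, so we identify a
finite rewrite system with the set $R$ of its left-hand sides.

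\begin{defi}[Ground reducibility]
A ground term $w$ is \emph{reducible} if some subterm of $w$ is $E$-equal to an
instance of a term of $R$. It is \emph{class reducible} if $w$ is $E$-equal to a
term that contains an instance of a term of $R$. A term $t$ is \emph{ground
reducible} (\emph{ground class reducible}) if all its ground instances are
reducible (class reducible).
\end{defi}

The first notion belongs to extended rewriting, for which Kapur's question is
stated. The second belongs to rewriting of congruence classes. They coincide
modulo commutativity, and we decide both in general.

\begin{exa}\label{ex:comm}
Take constants $a,b$, a commutative symbol $\circ$ and the rules
\[
x\circ x\to x,\qquad (x\circ y)\circ a\to a,\qquad (x\circ y)\circ b\to b .
\]
Up to commutativity the irreducible ground terms are $a$, $b$ and $a\circ b$,
and the term $(x\circ y)\circ z$ is ground reducible. One might try to drop the
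axiom and add all permuted left-hand sides. This gives a wrong answer, since
$(a\circ b)\circ(b\circ a)$ becomes irreducible. A repeated variable compares
subterms modulo $E$ at every depth.
\end{exa}

\begin{exa}\label{ex:minus}
Take the axiom $x-x=0$ and the left-hand side $h(g(y)-z,\,z)$. Then $h(0,g(a))$
is reducible and $h(0,a)$ is not. So the rule inspects the second argument of
$h$, although it has a variable there. Moreover, the constant $0$ is class
reducible but not reducible, because $0=_E w-w$ for every $w$.
\end{exa}

\section{Shallow Theories and Canonical Forms}\label{sec:canonical}

We write $|u|$ for the number of symbols of a term $u$, $u|_p$ for its subterm
at position $p$, and $u[v]_p$ for the result of replacing that subterm by $v$.
The root position is $\varepsilon$. Variables and constants have height $0$. In
complexity statements arities are written in unary.

\begin{defi}[Shallow theory~\cite{CHJ}]
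The set $E$ is \emph{shallow} if in both sides of each of its equations all
variables occur at depth at most one.
\end{defi}

From now on $E$ is shallow. We show that, after a change of signature, the only
equations left are permutations of arguments.

\begin{defi}[Permutation signature]
A \emph{permutation signature} is a finite signature in which every symbol $f$
of arity $k$ comes with a group $\Gamma_f$ of permutations of $\{1,\dots,k\}$.
\emph{Equivalence} of terms is defined by recursion. A variable is equivalent
only to itself, and $f(\vec u)\approx f'(\vec v)$ if $f=f'$ and there is
$\pi\in\Gamma_f$ with $u_{\pi(i)}\approx v_i$ for all $i$.
\end{defi}

This is a congruence, closed under substitution. Equivalent terms have the same
size and, up to $\approx$, the same subterms. Contexts can be cancelled:
\begin{equation}\label{eq:cancel}
C[v]\approx C[v']\quad\text{implies}\quad v\approx v'.
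\end{equation}
Indeed, the arguments of equivalent terms form the same multiset of classes, so
\eqref{eq:cancel} follows by induction on the depth of the hole.

Let $G$ consist of the constants of $F$ and the ground subterms of the equations
of $E$. A term is \emph{flat} if it is a variable or has the form
$f(s_1,\dots,s_k)$, $k\ge0$, where every $s_i$ is a variable or an element of
$G$. Thus the elements of $G$ and the sides of the equations are flat. A
substitution is flat if its values are variables or elements of $G$.

Let $\sim$ be the least equivalence relation on flat terms that contains $E$, is
closed under flat substitutions, and relates $f(\dots,g,\dots)$ to
$f(\dots,g',\dots)$ whenever $g,g'\in G$ and $g\sim g'$. Clearly $s\sim s'$
implies $s=_Es'$. If $r\ge1$ bounds the arities, then up to renaming each
closure condition can be applied within a fixed set of $3r$ variables. Hence
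$\sim$ can be computed by saturation in exponential time.

\paragraph{Assumption.}
If $x\sim y$ for two different variables, then all terms are $E$-equal, and a
term is ground reducible, in either sense, exactly when $R\neq\emptyset$. We
assume that this is not the case. Then $s\sim x$ implies that $x$ occurs in $s$,
since otherwise we could rename $x$.

\medskip
Suppose that $s\sim s'$. If we substitute a constant for the variables of $s$
that do not occur in $s'$, we get a term of the same class whose variables are
those common to $s$ and $s'$. So every class has a least set of variables,
called its \emph{support}. A flat term is \emph{proper} if it is related by
$\sim$ neither to a variable nor to an element of $G$.

\begin{defi}[Shapes]
From each class of proper flat terms, taken up to renaming, choose one term $s$
whose variables $x_1,\dots,x_k$ are exactly its support. The chosen terms are
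called \emph{shapes}, and $s[\vec z]$ denotes $s$ with each $x_i$ replaced by
$z_i$. The permutation signature $\Sigma_E$ has
\begin{enumerate}[$\bullet$]
\item a \emph{special} constant $[g]$ for each $\sim$-class of elements
  $g\in G$;
\item a symbol $\sh s$ of arity $k$ for each shape $s$ with $k\ge0$ variables,
  with the group of all $\pi$ such that
  $s[x_{\pi(1)},\dots,x_{\pi(k)}]\sim s$.
\end{enumerate}
\end{defi}

Every proper flat term is related to $s[\vec z]$ for a unique shape $s$ and a
tuple $\vec z$ of distinct variables. This tuple lists the support, and it is
unique up to the group of $\sh s$.

\begin{defi}[Canonical form]
A $\Sigma_E$-term is \emph{canonical} if in each of its subterms the arguments
are pairwise inequivalent and none of them is a special constant. For a set $Y$
of variables, $\A(Y)$ is the set of canonical terms over $Y$ modulo $\approx$.
We write $\A$ for $\A(\emptyset)$. The elements other than special constants are
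called \emph{letters}.
\end{defi}

To interpret $F$ in $\A(Y)$ we use letters as names of variables. A flat term
$s'$ whose variables are letters determines an element of $\A(Y)$:
\[
\val(s')=\begin{cases}
b & \text{if $s'\sim b$ for a letter $b$,}\\
[g] & \text{if $s'\sim g$ for some $g\in G$,}\\
\sh s(b_1,\dots,b_k) & \text{if $s'\sim s[b_1,\dots,b_k]$ for a shape $s$ and distinct letters $b_i$.}
\end{cases}
\]
Exactly one case applies, and the result depends only on the $\sim$-class of
$s'$. Put $\hat b=b$ for a letter $b$. For a special constant $b$ let $\hat b$
be a fixed $g\in G$ with $b=[g]$. The operations of $\A(Y)$ are
\[
f(b_1,\dots,b_k)=\val\bigl(f(\hat b_1,\dots,\hat b_k)\bigr).
\]

\begin{lem}[Canonicity]\label{lem:canon}
The algebra $\A(Y)$ is the free algebra of $E$ on $Y$. That is, each of its
elements is the value of an $F$-term over $Y$, and two such terms have the same
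value if and only if they are $E$-equal.
\end{lem}
\begin{proof}
By induction on $g\in G$, using the last closure condition of $\sim$, the value
of $g$ is $[g]$. By the same condition, the value of a flat term $s$ under an
assignment $\rho$ is $\val(s\hat\rho)$, where $\hat\rho$ is the flat
substitution $x\mapsto\widehat{x\rho}$. For an equation $s=s'$ of $E$ we have
$s\hat\rho\sim s'\hat\rho$, so $\A(Y)$ satisfies $E$. The element
$\sh s(\vec b)$ is the value of $s$ at $\vec b$, so by induction every element
is the value of a term.

Define $\psi$ from $\A(Y)$ to terms modulo $E$ by $\psi(y)=y$, $\psi([g])=g$ and
$\psi(\sh s(\vec b))=s[\psi(\vec b)]$. Since $\sim$ is contained in $=_E$, this
is well defined, and $\psi(\val(s'))$ is $s'$ with every letter $b$ replaced by
$\psi(b)$. Hence $\psi$ is a homomorphism. It sends the value of a term to the
class of that term, so terms with the same value are $E$-equal.
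\end{proof}

\begin{lem}\label{lem:args}
Let $w$ be a ground $F$-term with value $\sh s(\vec b)$. Then $w$ has a subterm
$f(w_1,\dots,w_k)$ such that $f(\hat a_1,\dots,\hat a_k)\sim s[\vec b]$, where
$a_i$ is the value of $w_i$. In particular, every $b_j$ is the value of a
subterm of $w$.
\end{lem}
\begin{proof}
Take a smallest subterm with the value $b=\sh s(\vec b)$. No $a_i$ equals $b$,
so $f(\hat a_1,\dots,\hat a_k)$ is not related to the variable $b$. Thus the
third case in the definition of $\val$ applies. The letters $\vec b$ form the
support, so they occur among the $a_i$.
\end{proof}

\begin{exa}
If $F=\{a,b,\circ\}$ and $\circ$ is commutative and idempotent, the special
constants are $[a]$ and $[b]$. The shapes are $a\circ b$, $x_1\circ a$,
$x_1\circ b$ and $x_1\circ x_2$. Only the last one has a non-trivial group.
\end{exa}

\section{Splitting and Coverage}\label{sec:splitting}

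In this section we move the whole question to canonical forms. The target is the
following problem.

\begin{defi}[Coverage problem]
A \emph{coverage problem} consists of a permutation signature $\Sigma$, a symbol
$\tp\in\Sigma$ and a finite set $L$ of $\Sigma$-terms, called \emph{patterns}. A
ground term is \emph{immediately covered} if it is equivalent to an instance of
a pattern. It is \emph{clean} if none of its subterms is immediately covered. A
\emph{counterexample} is a clean term with head $\tp$.
\end{defi}

The patterns will be obtained by splitting variables into shapes.
Example~\ref{ex:minus} shows that the relevant contour is not simply that of the
left-hand side. Still, its height is bounded by the size of the left-hand side.

\begin{defi}[Split solution]
Let $e$ be an equation between $F$-terms with $m$ symbols in total, and let $Z$
be a finite set of variables containing those of $e$. A \emph{split solution} of
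$e$ over $Z$ is a map $\rho\colon Z\to\A(Y)$, for some $Y$, which satisfies $e$
and whose values have height at most $m$.
\end{defi}

The next lemma says that a match modulo $E$ is always visible on canonical
forms, as a match with a split solution.

\begin{lem}[Preservation of reducibility]\label{lem:split}
Let $x_1,\dots,x_k\in Z$ be distinct and let $b_1,\dots,b_k\in\A$. The equation
$e$ has a solution $Z\to\A$ that sends each $x_i$ to $b_i$ if and only if there
are a split solution $\rho$ and a substitution $\theta$ of $\Sigma_E$-terms such
that $(x_i\rho)\theta\approx b_i$ for all $i$.
\end{lem}
\begin{proof}
Suppose that $\rho$ and $\theta$ are given. The variables of the terms $x_i\rho$
are sent by $\theta$ to canonical ground terms, and we may assume this for all
of $Y$. By Lemma~\ref{lem:canon}, $\theta$ extends to a homomorphism
$\bar\theta\colon\A(Y)\to\A$. If $u$ and $u\theta$ are both canonical, then
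$\bar\theta(u)=u\theta$, by induction on $u$. Indeed, $\sh s(\vec u)$ is the
value of $s$ at $\vec u$, so its image is the value of $s$ at the distinct
letters $\vec u\theta$, which is $\sh s(\vec u\theta)$. Hence $\rho$ followed by
$\bar\theta$ is the required solution.

Conversely, let $\sigma$ be a solution in $\A$, and let $V$ be the set of values
under $\sigma$ of the non-variable subterms of $e$. Then $|V|\le m$. Let $Y$
have a variable $y_b$ for each letter $b$ of $\A$. Define $h$ on $\A$ by
$h([g])=[g]$ and, for a letter $b=\sh s(\vec b)$, by
\[
h(b)=\sh s(h(\vec b))\ \text{ if } b\in V,\qquad h(b)=y_b\ \text{ if } b\notin V.
\]
For the substitution $\theta\colon y_b\mapsto b$ we have $h(b)\theta\approx b$.
So $h$ is injective and $h(b)$ is canonical, and $h$ maps letters to letters.
The inner nodes on a branch of $h(b)$ come from distinct elements of $V$, so
$h(b)$ has height at most $m$.

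If $f(a_1,\dots,a_j)\in V$, then $h(f(a_1,\dots,a_j))=f(h(a_1),\dots,h(a_j))$.
This is because the flat terms that define the two operations differ by the
injective renaming $h$ of letters. The same case of $\val$ therefore applies to
both, and in the third case we use that the result lies in $V$. By induction on
the subterms of $e$, the map $\rho\colon z\mapsto h(z\sigma)$ satisfies $e$. It
is a split solution, and $(x_i\rho)\theta\approx b_i$.
\end{proof}

Let $\Red\subseteq\A$ be the set of values of ground instances of terms of $R$,
and let $\Irr\subseteq\A$ be the set of values of irreducible ground terms. A
ground term is irreducible exactly when none of its subterms has its value in
$\Red$. If all constants of $F$ are reducible, then so are all ground terms. In
the next lemma we assume that some constant $c$ is irreducible.

Let $G_0$ be the least subset of $G$ that contains every $g$ such that
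$[g]\notin\Red$ and $g\sim f(g_1,\dots,g_k)$ for some $f$ and some
$g_1,\dots,g_k\in G_0$, $k\ge0$. It contains $c$ and is a union of
$\sim$-classes of $G$. Call a shape $s$ \emph{admissible} if
$s\sim f(s_1,\dots,s_k)$ for some $f$, where each $s_i$ is a variable of $s$ or
belongs to $G_0$.

\begin{lem}[Irreducible values]\label{lem:irr}
A special constant $[g]$ is in $\Irr$ if and only if $g\in G_0$. A letter
$b=\sh s(\vec b)$ of $\A$ is in $\Irr$ if and only if $b\notin\Red$, the shape
$s$ is admissible, and all of $\vec b$ are in $\Irr$.
\end{lem}
\begin{proof}
For the ``if'' parts, the first by induction on the definition of $G_0$, apply
$f$ to irreducible terms with the required values. The resulting term has the
value $[g]$ or $b$, which is not in $\Red$, so it is irreducible.

Let $f(w_1,\dots,w_k)$ be irreducible with value $[g]$, and let $a_i$ be the
value of $w_i$. Then $f(\hat a_1,\dots,\hat a_k)\sim g$. By induction on the
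term, $\hat a_i\in G_0$ whenever $a_i$ is special. Substituting $c$ for all
letters shows that $g\in G_0$.

Now let $w$ be irreducible with value $b=\sh s(\vec b)$, so that $b\notin\Red$.
Take the subterm given by Lemma~\ref{lem:args}. All $a_i$, and hence all of
$\vec b$, are in $\Irr$. The special $a_i$ have $\hat a_i\in G_0$. Substituting
$c$ for the letters outside $\vec b$ shows that $s$ is admissible.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $m$ bound the sizes of $F$, of $E$, of $t$ and of each single term of $R$.
In time $(|R|+1)\cdot2^{2^{m^{O(1)}}}$ one can either decide whether $t$ is
ground reducible, or compute a coverage problem that has a counterexample if and
only if $t$ is not ground reducible. This problem has $2^{m^{O(1)}}$ symbols, of
arity at most $m$, and its patterns have height at most $2m+1$.
\end{prop}
\begin{proof}
Let $x_1,\dots,x_k$ be the variables of $t$, and rename the terms of $R$ apart
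from $t$. Add to $\Sigma_E$ a symbol $\tp$ of arity $k$ with the trivial group.
We use the following patterns, where dots stand for distinct fresh variables:
\begin{enumerate}[(a)]
\item $x\rho$, for all $l\in R$ and all split solutions $\rho$ of $x=l$, with
  $x$ fresh;
\item $\sh s(\dots,x,\dots,x,\dots)$ and $\sh s(\dots,[g],\dots)$, for all $s$
  and $g$;
\item $f(\dots,\tp(\dots),\dots)$, for all symbols $f$, including $\tp$;
\item $[g]$ for $g\notin G_0$, and $\sh s(\dots)$ for inadmissible $s$;
\item $\tp(x_1\rho,\dots,x_k\rho)$, for all $l\in R$, all non-variable subterms
  $t'$ of $t$ and all split solutions $\rho$ of $t'=l$ over the variables of $t$
  and $l$.
\end{enumerate}
A candidate for a split solution is a tuple of at most $2m$ terms of exponential
size, and it can be tested in exponential time. Up to renaming there are doubly
exponentially many candidates, so (a) and (e) can be listed within the stated
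time.

By Lemma~\ref{lem:split}, an element of $\A$ is in $\Red$ exactly when it is
equivalent to an instance of a pattern in (a). So we can test the constants of
$F$, and if all are reducible we answer positively. Otherwise no pattern in (a)
is a variable, and we can compute $G_0$ and the patterns (d).

By (b), a clean term without $\tp$ is canonical. By (a), (d) and
Lemma~\ref{lem:irr}, the clean terms without $\tp$ are exactly the
representatives of the elements of $\Irr$. By (c), (e) and
Lemma~\ref{lem:split}, the counterexamples are therefore the terms
$\tp(\vec b)$ such that $\vec b\in\Irr^k$ and no non-variable subterm of $t$ has
its value at $\vec b$ in $\Red$. Such a tuple exists if and only if $t$ has an
irreducible ground instance.
\end{proof}

Class rewriting is handled by extending the left-hand sides. Let $R^+$ consist
of all terms $C[l]$ such that $l\in R$, the hole of $C$ has depth at most
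$|G|+1$, and all arguments off the path to the hole are distinct fresh
variables. These terms have polynomial size, and there are exponentially many of
them.

\begin{lem}\label{lem:class}
A ground term is class reducible by $R$ if and only if it is reducible by $R^+$.
\end{lem}
\begin{proof}
The ``if'' part is clear. Write $a\rhd b$ if $a=f(b_1,\dots,b_k)$ in $\A$ for
some $f$ and some tuple that contains $b$. Suppose that $a\rhd b$, where $b$ is
a letter that is neither $a$ nor an argument of the canonical term $a$. Then
$f(\hat b_1,\dots,\hat b_k)$ is related by $\sim$ to a flat term without the
variable $b$. Substituting for $b$, we see that $a\rhd b'$ for every $b'\in\A$.

Let $w$ be class reducible, and let $U$ be the set of values of its subterms.
There is a chain $a_0\rhd a_1\rhd\dots\rhd a_j$ with $a_0\in U$ and
$a_j\in\Red$. Take a shortest one. Its elements are distinct, and
$a_1,\dots,a_j\notin U$. Suppose that $a_i$ is the first letter among
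$a_1,\dots,a_j$. Then $a_{i-1}$ is special or belongs to $U$. By
Lemma~\ref{lem:args}, $U$ is closed under taking arguments, so in both cases
$a_i$ is not an argument of $a_{i-1}$. Hence $a_{i-1}\rhd a_j$, which forces
$i=j$.

Thus $a_1,\dots,a_{j-1}$ are distinct special constants and $j\le|G|+1$. The
chain shows that $a_0$ is the value of an instance of a term of $R^+$.
\end{proof}

\section{Checking Ground Reducibility}\label{sec:checking}

It remains to solve coverage problems. The algorithm of
Subsection~\ref{sec:algorithm} builds clean terms in increasing order and
discards a term when enough similar ones have been kept. To justify this we need
to know when a subterm of a clean term can be exchanged for another one. This is
the subject of Subsection~\ref{sec:preservation}.

Fix a coverage problem $(\Sigma,\tp,L)$. Let $d\ge1$ bound the heights of the
patterns and let $r\ge2$ bound the arities. The \emph{contour} $P$ is the set of
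words of length at most $d$ over $\{1,\dots,r\}$, and $W=|P|$. In this section
all terms except patterns are ground.

The proofs also use \emph{marked} terms. Each symbol $f$ gets a copy $f^\bullet$
with the same arity and the same group. For the relation $\approx$ the two
symbols are different.

\begin{defi}[Profile]
The \emph{profile} of a possibly marked term $u$ consists of the symbols of $u$
at the positions in $P$, with marks erased, and of the set of pairs $(p,q)$ of
such positions with $u|_p\approx u|_q$.
\end{defi}

Thus a profile records the outcome of splitting everywhere within the contour.
The number of profiles is at most $Q=((|\Sigma|+1)W)^W$.

An unmarked term $u$ is immediately covered if and only if there is a term $l'$,
equivalent to a pattern, such that
\begin{enumerate}[(i)]
\item $u$ has the same symbol as $l'$ at each non-variable position of $l'$, and
\item $u|_p\approx u|_q$ whenever $l'$ has the same variable at $p$ and $q$.
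\end{enumerate}
Indeed, these conditions give $u\approx l'\sigma$ for some $\sigma$. Conversely,
from $u\approx l\sigma$ one obtains $l'$ by permuting the arguments in $l$ from
the root downwards. For marked terms we take (i) and (ii) as the definition,
ignoring marks in (i), and we define clean terms as before. The conditions refer
only to the profile, and they are monotone:

\begin{quote}
(M)\quad Suppose that $u$ and $u'$ have the same symbols on $P$, up to marks, and
that $u'|_p\approx u'|_q$ implies $u|_p\approx u|_q$ for $p,q\in P$. If $u'$ is
immediately covered, then so is $u$.
\end{quote}

\subsection{Preservation of Irreducibility}\label{sec:preservation}

By (M), exchanging a subterm for a clean term with the same profile can do harm
only by creating new equivalences. Each of them is prevented by forbidding one
value at one position.

\begin{defi}[Ban]
A \emph{ban} is a pair $(p,a)$, where $p\in P$ and $a$ is an equivalence class
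of terms. A term $v$ \emph{respects} it unless $p$ is a position of $v$ and
$v|_p\in a$.
\end{defi}

\begin{lem}[Replacement]\label{lem:replace}
Let $u$ be clean and let $v=u|_p$. There are sets of bans $B_0\subseteq B$,
respected by $v$, with $|B|\le|p|\,W^2$ and $|B_0|\le dW^2$, such that the
following holds for every clean $v'$ with the same profile as $v$.
\begin{enumerate}[(1)]
\item If $v'$ respects $B$, then $u[v']_p$ is clean.
\item If $v'$ respects $B_0$, $v'$ contains a mark and $u$ has no mark outside
  $v$, then $u[v']_p$ is clean.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u'=u[v']_p$. Only the subterms $u'|_q$ with $q$ a proper prefix of $p$ can
be immediately covered. Up to marks, such a subterm has the same symbols on $P$
as $u|_q$. By (M) it is enough to ensure that
\[
u|_\alpha\not\approx u|_\beta\quad\text{implies}\quad
u'|_\alpha\not\approx u'|_\beta
\]
for all positions $\alpha=q\pi$ and $\beta=q\pi'$ of $u$ with $\pi,\pi'\in P$.
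We introduce at most one ban for each triple $(q,\pi,\pi')$ with
$u|_\alpha\not\approx u|_\beta$.

If one of $\alpha,\beta$ is a proper prefix of the other, the two subterms of
$u'$ have different sizes. If both are parallel to $p$, the subterms have not
changed. If both are at or below $p$, we use the equality of profiles. No ban is
needed in these cases. Up to symmetry, what remains is that $\beta$ is parallel
to $p$ and $\alpha$ is not.

If $\alpha=p\pi''$, we put the ban consisting of $\pi''$ and the class of
$u|_\beta$ into $B_0$ and $B$. The term $v$ respects it. This case requires
$|p|-|q|\le d$, so $|B_0|\le dW^2$.

If $\alpha$ is a proper prefix of $p$, then $u'|_\alpha=C[v']$ for a context $C$
that does not depend on $v'$. By \eqref{eq:cancel}, the terms $v'$ with
$C[v']\approx u|_\beta$ form at most one class, and $v$ is not among them. We
ban this class at the position $\varepsilon$, in $B$ only. Under the assumptions
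of (2) this ban is not needed, since $C[v']$ contains a mark and $u|_\beta$ does
not.
\end{proof}

Next we need a way to keep few terms and yet be able to respect any small set of
bans. Two terms with the same profile \emph{agree on} $I\subseteq P$ if their
subterms at $p$ are equivalent, for each of their positions $p\in I$.

\begin{defi}[Selection]
Let $K\ge1$. The \emph{$K$-selection} reads a sequence of terms and keeps or
rejects each in turn. A term $v$ is \emph{rejected because of} $I\subseteq P$ if
at least $(K+1)^{W-|I|}$ terms kept so far have the profile of $v$ and agree
with $v$ on $I$. If there is no such $I$, then $v$ is kept.
\end{defi}

\begin{lem}\label{lem:select}
The $K$-selection keeps at most $Q(K+1)^W$ terms. Suppose that $v$ is rejected
because of $I$, and that $B$ is a set of at most $K$ bans such that $v$ respects
those whose position lies in $I$. Then some term kept before $v$ has the profile
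of $v$ and respects $B$.
\end{lem}
\begin{proof}
A family of kept terms that share a profile and agree on a set $J$ has at most
$(K+1)^{W-|J|}$ members, since otherwise the last one would have been rejected.
For $J=\emptyset$ this gives the first claim.

For the second, consider the $(K+1)^{W-|I|}$ kept terms that caused the
rejection. All of them respect the bans of $B$ with a position in $I$. Those
that violate a given ban with position $p\notin I$ agree on $I\cup\{p\}$, so
there are at most $(K+1)^{W-|I|-1}$ of them. Hence $K$ bans cannot exclude all
these terms.
\end{proof}

The set $B$ in Lemma~\ref{lem:replace} grows with the depth of $p$, for which we
have no bound. Marks remove this difficulty. After marking a subterm we can
shorten the path that leads to it, using only the small sets $B_0$. Put
\[
\Lambda=Q\,(dW^2+1)^W,\qquad K=\Lambda W^2,
\]
and let $v^\bullet$ denote $v$ with its head symbol marked. For an unmarked $v$,
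the terms $v$ and $v^\bullet$ have the same profile and the same proper
subterms.

\begin{lem}[Short contexts]\label{lem:short}
Let $C[v]$ be an unmarked counterexample. There is an unmarked context $C'$,
with the hole at depth less than $\Lambda$, such that $C'[v^\bullet]$ is clean
and has head $\tp$ or $\tp^\bullet$, and either $C'=C$ or $|C'|<|C|$.
\end{lem}
\begin{proof}
Erasing marks preserves $\approx$, so $C[v^\bullet]$ is clean by (M). Among the
unmarked contexts $C'$ for which $C'[v^\bullet]$ is clean and has the required
head, take one of least size, preferring $C$ itself. Let
$w_0=v^\bullet,\,w_1,\dots,w_n=C'[v^\bullet]$ be the subterms on the path from
the hole to the root.

Suppose that $n\ge\Lambda$, and run the $dW^2$-selection on $w_0,\dots,w_n$. By
Lemma~\ref{lem:select} some $w_j$ is rejected. Let $B_0$ be the set of bans that
Lemma~\ref{lem:replace} gives for $w_j$ as a subterm of $w_n$. Since $w_j$
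respects $B_0$, some $w_i$ with $i<j$ has the same profile and respects $B_0$
too. By Lemma~\ref{lem:replace}(2), replacing $w_j$ by $w_i$ gives a clean term.
Up to a mark its head is unchanged, and it has the form $C''[v^\bullet]$ with
$|C''|<|C'|$. This contradicts the choice of $C'$.
\end{proof}

\subsection{The Algorithm}\label{sec:algorithm}

Order the unmarked terms by size, then by head symbol in some fixed order, and
then by comparing the arguments lexicographically. This order $\prec$ is total
and well founded, and $v'\prec v$ implies $C[v']\prec C[v]$.

\begin{defi}[Coverage checking algorithm]
The algorithm runs a $K$-selection, and $S$ is the set of terms kept so far.
Initially $S=\emptyset$. A \emph{candidate} is a term $f(u_1,\dots,u_k)$, with
$f\in\Sigma$, $k\ge0$ and $u_1,\dots,u_k\in S$, that has not yet been examined.
While there are candidates:
\begin{enumerate}[(1)]
\item examine the $\prec$-least candidate $v$;
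\item if $v$ is immediately covered, discard it;
\item otherwise pass $v$ to the selection, and add it to $S$ if it is kept.
\end{enumerate}
At the end, report a counterexample if $S$ contains a term with head $\tp$.
\end{defi}

All terms in $S$ are clean. A candidate created by keeping $v$ has $v$ as an
argument, so the terms are examined in increasing order.

\begin{lem}\label{lem:time}
The algorithm terminates, in time polynomial in the size of $L$ and in
$(|\Sigma|+W)^{W^3}$.
\end{lem}
\begin{proof}
Let $N=|\Sigma|+W$. Since $d,r\le W$, we have $Q,\Lambda,K\le N^{O(W)}$. By
Lemma~\ref{lem:select}, $|S|\le N^{O(W^2)}$. So there are at most
$|\Sigma|(|S|+1)^r\le N^{O(W^3)}$ candidates in the whole run.

We store a term as a symbol with pointers to its arguments. Its height is at
most $|S|$, so its size has $O(|S|\log r)$ bits. The relations $\prec$ and
$\approx$ on stored terms are tabulated, each entry being computed from the
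entries for the arguments, and profiles are read off these tables. In step~(2)
we test (i) and (ii) for the at most $(r!)^W$ terms equivalent to each pattern.
In step~(3) we try the $2^W$ sets $I$.
\end{proof}

\begin{lem}\label{lem:correct}
The algorithm reports a counterexample if and only if one exists.
\end{lem}
\begin{proof}
A reported term is clean. Conversely, let $u$ be the $\prec$-least
counterexample. We show by induction that every subterm $v$ of $u$ is kept. The
arguments of $v$ are kept, so $v$ is examined at some point, and it passes
step~(2). Write $u=C[v]$, and suppose that $v$ is rejected because of $I$.

If $\varepsilon\in I$, there is a kept term $v'\prec v$ with $v'\approx v$. Then
$C[v']\approx u$ is a smaller counterexample, which is impossible. So
$\varepsilon\notin I$.

Take the context $C'$ from Lemma~\ref{lem:short}. Let $B$ be the set of bans
that Lemma~\ref{lem:replace} gives for $v^\bullet$ as a subterm of
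$C'[v^\bullet]$. It has at most $\Lambda W^2=K$ elements, and $v^\bullet$
respects it. Therefore $v$ respects all bans of $B$ whose position is not
$\varepsilon$, and in particular those with a position in $I$. By
Lemma~\ref{lem:select}, there is a kept term $v'\prec v$ with the profile of $v$
that respects $B$.

By Lemma~\ref{lem:replace}(1), the term $C'[v']$ is clean. It is unmarked and
has head $\tp$, and
\[
C'[v']\prec C'[v]\preceq C[v]=u .
\]
This contradicts the choice of $u$.
\end{proof}

\begin{thm}\label{thm:upper}
Given a finite signature $F$, a finite shallow theory $E$, a finite rewrite
system $R$ and a term $t$, one can decide in doubly exponential time whether $t$
is ground reducible, and whether it is ground class reducible.
\end{thm}
\begin{proof}
For the second question, first replace $R$ by $R^+$ (Lemma~\ref{lem:class}). In
both cases there are at most exponentially many left-hand sides, each of
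polynomial size. Proposition~\ref{prop:reduction} gives the answer, or else a
coverage problem in which $|\Sigma|$ and $W$ are at most exponential and $L$ has
at most doubly exponential size. We conclude by Lemmas~\ref{lem:time}
and~\ref{lem:correct}.
\end{proof}

\begin{cor}[Completeness of definitions]
Let $F$ be divided into constructors and defined symbols. For a shallow theory
and an arbitrary finite rewrite system, it is decidable whether all irreducible
ground terms consist of constructors only.
\end{cor}
\begin{proof}
Subterms of irreducible terms are irreducible. So the property holds exactly
when $f(x_1,\dots,x_k)$ is ground reducible for every defined symbol $f$.
\end{proof}

\begin{exa}
For the system of Example~\ref{ex:comm} and the term $(x\circ y)\circ z$, the
algorithm keeps $[a]$, $[b]$ and $\sh{a\circ b}$. Every other candidate,
including each of the $27$ terms with head $\tp$, is immediately covered. No
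counterexample is reported.
\end{exa}

\section{The Cost of Commutativity}\label{sec:lower}

The contour has exponentially many positions. An ordinary left-hand side looks
at only a few of them, but modulo commutativity it can follow any branch of a
binary tree. We use this to compare two tapes of exponential length cell by
cell.

\begin{thm}\label{thm:lower}
Ground reducibility modulo shallow theories is \EEXP-complete, in both senses.
It is \EEXP-hard for a fixed signature, a fixed term $t$ and the single axiom
$x\circ y=y\circ x$.
\end{thm}
\begin{proof}
Membership is Theorem~\ref{thm:upper}, and modulo commutativity the two senses
coincide. The class \EEXP{} equals alternating exponential space~\cite{CKS} and
is closed under complement. Fix a one-tape alternating machine for an
\EEXP-complete language. On input $w$ its head stays within the cells
$0,\dots,2^n-1$, where $n>|w|$ is polynomial in $|w|$. Each state is
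existential, universal or accepting, and each non-accepting configuration has a
first and a second successor. The input is accepted if there is a finite
accepting computation tree.

A configuration is a word of length $2^n$ over an alphabet $\Delta$ of tape
symbols and pairs of a state and a tape symbol. The \emph{window} of a cell is
the triple $\tau=(\tau_1,\tau_2,\tau_3)$ formed by its left neighbour, the cell
and its right neighbour, with blanks beyond the ends. In the $i$-th successor a
cell with window $\tau$ contains $\delta_i(\tau)$, for fixed functions
$\delta_1,\delta_2\colon\Delta^3\to\Delta$.

The signature has one sort, but we assign the following intended types to its
symbols:
\[
\begin{array}{ll}
0,1:\mathit{bit} & \mathsf{acc}:\mathit{table}\to\mathit{node}\\
\tau:\mathit{table}\quad(\tau\in\Delta^3) &
  \mathsf{or}_1,\mathsf{or}_2:\mathit{table}\times\mathit{node}\to\mathit{node}\\
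\mathsf e:\mathit{bit}\times\mathit{table}\to\mathit{edge} &
  \mathsf{and}:\mathit{table}\times\mathit{node}\times\mathit{node}\to\mathit{node}\\
\circ:\mathit{edge}\times\mathit{edge}\to\mathit{table}\qquad &
  \mathsf{start}:\mathit{node}\to\mathit{root}.
\end{array}
\]
A configuration is encoded by a complete binary tree of depth $n$. Its inner
nodes have the form $\mathsf e(0,T_0)\circ\mathsf e(1,T_1)$. The leaf on the
branch whose labels spell the number $j$, most significant bit first, is the
window of cell $j$. In an encoded computation tree, $\mathsf{acc}$ holds an
accepting configuration, $\mathsf{or}_i$ an existential one with its $i$-th
successor, and $\mathsf{and}$ a universal one with both successors.

For a sequence $p_1\dots p_j$ of bits and variables, and a term $q$, let
\[
\br(\varepsilon;q)=q,\qquad
\br(p_1\dots p_j;q)=\mathsf e\bigl(p_1,\br(p_2\dots p_j;q)\bigr)\circ y,
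\]
with a fresh variable $y$ each time. Modulo commutativity, this term matches a
tree exactly when some branch, with labels matching $p_1\dots p_j$, leads to a
subtree matching $q$.

Below, $\nu$ and $\nu'$ range over the four symbols of type \textit{node}, dots
in argument lists stand for fresh variables, and $\vec x=x_1\dots x_n$. Let $k$
be least with $2^k>|w|$. The left-hand sides are the following.
\begin{enumerate}[(1)]
\item $f(\dots,g(\dots),\dots)$ whenever this violates the intended types, and
  $\mathsf e(x,y)\circ\mathsf e(x,z)$.
\item $\nu(\br(x_1\dots x_j;\tau),\dots)$ for $j<n$ and all $\tau$, and
  $\nu(\br(\vec x;z\circ z'),\dots)$.
\item $\nu(\br(0^n;\tau),\dots)$ if $\tau_1$ is not blank,
  $\nu(\br(1^n;\tau),\dots)$ if $\tau_3$ is not blank, and
  \[
  \nu\bigl(\br\bigl(x_1\dots x_j;\ \mathsf e(0,\br(1^{n-j-1};\tau))\circ
  \mathsf e(1,\br(0^{n-j-1};\tau'))\bigr),\dots\bigr)
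  \]
  for $j<n$ and $(\tau_2,\tau_3)\ne(\tau'_1,\tau'_2)$.
\item $\mathsf{start}(\nu(\br(\vec p;\tau),\dots))$ in two cases. In the first,
  $\vec p$ is the $n$-bit address of a cell $j<2^k$, and $\tau_2$ is not the
  initial content of that cell. In the second, $\vec p$ is $\vec x$ with one of
  its first $n-k$ variables replaced by $1$, and $\tau_2$ is not blank.
\item $\nu(\br(\vec x;\tau),\dots)$ if $\tau_2$ contains a state whose kind does
  not correspond to $\nu$.
\item $\nu\bigl(\br(\vec x;\tau),\dots,\nu'(\br(\vec x;\tau'),\dots),\dots\bigr)$
  if $\nu'$ stands in the argument of $\nu$ meant for the $i$-th successor and
  $\tau'_2\ne\delta_i(\tau)$.
\end{enumerate}
They can be written down in polynomial time.

Consider an irreducible ground instance of $t=\mathsf{start}(x)$. By (1) it is
well typed, and the two edges below each $\circ$ carry different bits. By (2)
the first argument of each node is a complete binary tree of depth $n$. The last
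family in (3) compares the leaves at all pairs of consecutive addresses, so by
(3) each of these trees lists the windows of a word of length $2^n$. By (4) the
topmost word is the initial configuration. In (6) the repeated variables
$\vec x$ select the same address in a node and in its child. Hence, by (5), (6)
and induction from the root, the term encodes a finite accepting computation
tree.

Conversely, each left-hand side matches only where the condition it enforces is
violated, so the encoding of an accepting tree is irreducible. Thus $w$ is
accepted if and only if $t$ is not ground reducible.
\end{proof}

Since $\EXP\ne\EEXP$, ground reducibility modulo commutativity has no
polynomial-time reduction to ground reducibility without equations. The failure
in Example~\ref{ex:comm} therefore cannot be repaired by a more ingenious
translation of that cost.

\section{Conclusions and Related Work}

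We have shown that ground reducibility modulo shallow theories is decidable and
\EEXP-complete, for extended rewriting and for class rewriting, with no
condition on the rules. Together with the undecidability for
associativity~\cite{KNRZ,KR}, this settles Kapur's question for the classes of
theories defined by the depth of variables: the problem is decidable for depth
at most one and undecidable from depth two on.

Sections~\ref{sec:canonical} and~\ref{sec:splitting} resemble, and borrow terminology
from, the check of~\cite{WC}, which builds on coverage checking for dependent pattern
matching. In that paper the constructors are given, preservation of
reducibility is a hypothesis on the rules, and only reducibility at the head of
a goal is tested. Dependent types make the test necessarily incomplete. Our
setting is first order, so the constructors and the patterns can be computed and
the procedure is complete. On the other hand, we must account for redexes at
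every depth, which is the purpose of Section~\ref{sec:checking}.

Shallow theories were introduced by Comon, Haberstrau and Jouannaud~\cite{CHJ}.
They proved that unification in these theories is finitary and that the
first-order theory of the quotient of ground terms is decidable. This handles
matches at the head of a term, but gives no way to quantify over subterms.
Lemmas~\ref{lem:canon} and~\ref{lem:split} are versions of their structural
results, in the form and with the bounds needed here; see also~\cite{Nieuwenhuis}.
Split solutions are akin to the finite variants of~\cite{CD}, and $R^+$ follows
the extension rules of Peterson and Stickel~\cite{PS}.

The closest work on the algorithmic side is that of Comon and
Jacquemard~\cite{CJ}, for the empty theory. From it we take the study of a least
irreducible term and the distinction between equalities created near a replaced
subterm and far above it. Large families of independent replacements are used
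there and in~\cite{CGGR}. The thresholds in our selection are a known
algorithmic form of the sunflower argument of Erd\H{o}s and Rado~\cite{ER,FK}.
Shortening a context around a marked subterm lets us treat the distant
equalities using only cancellation, which remains valid when arguments are
permuted. Bargu\~n\'o et al.~\cite{BCGJV} decide emptiness for tree automata
with global constraints and constraints between brothers modulo flat theories. A
left-hand side may repeat a variable at arbitrary positions, so their local
constraints do not directly express reducibility.

We do not classify individual theories that are not shallow. In particular, our
method says nothing about a symbol that is associative, commutative and
idempotent. There a canonical form may have unboundedly many arguments, and the
contour is no longer finite.

\end{document}
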